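\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[text={33pc,605pt},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\me}{\mathrm e}
\newcommand{\md}{\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Heat kernel estimates without iteration]{Heat kernel estimates for random walks with degenerate weights: a proof without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

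\subjclass[2020]{39A12, 60J35, 60K37}
\keywords{random walk, heat kernel, Nash inequality}

\begin{abstract}
We give a short, self-contained proof of the Gaussian upper bounds of Andres, Deuschel and Slowik for random walks whose weights satisfy an integrability condition. Moser iteration is replaced by a linear differential inequality for an $\ell^2$-norm with a time-dependent weight. One argument covers the constant and the variable speed walk, and for the latter it removes a polynomial factor from the known estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For uniformly elliptic weights on a sufficiently regular graph, Gaussian heat kernel estimates go back to Delmotte \cite{De99}. Andres, Deuschel and Slowik \cite{ADS16} showed that the upper estimate survives when ellipticity is replaced by a bound on spatial averages of the weights and their inverses. Their argument rests on a parabolic Moser iteration. In this note we derive their theorems from the energy identity in $\ell^2$ and a Nash inequality on one ball. Apart from basic facts about finite Markov chains, no result from the literature is used in the proof.

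\subsection{Setting and Result}
We work in the setting of \cite{ADS16}. The graph $G=(V,E)$ is infinite, connected and locally finite, $x\sim y$ means $\{x,y\}\in E$, and $d(x,y)$ is the graph distance. We put $B(x,n):=\{y: d(x,y)\le n\}$, where $n$ always denotes a positive integer.

\begin{assumption}\label{ass:graph}
There are $d'\ge d\ge 2$, constants $C_{\mathrm{reg}},C_{\mathrm S_1}\in(0,\infty)$ and thresholds $N_1(x),N_2(x)\in[1,\infty)$ with the following properties for each $x\in V$.
\begin{itemize}
\item[(i)] If $n\ge N_1(x)$, then
\begin{align}\label{eq:vol}
  C_{\mathrm{reg}}^{-1}\,n^d\;\le\;|B(x,n)|\;\le\;C_{\mathrm{reg}}\,n^d .
\end{align}
\item[(ii)] If $n\ge N_2(x)$ and $f\colon V\to\mathbb R$ vanishes outside $B(x,n)$, then
\begin{align}\label{eq:S1}
  \bigg(\sum_{w\in V}|f(w)|^{\frac{d'}{d'-1}}\bigg)^{\frac{d'-1}{d'}}
  \;\le\;C_{\mathrm S_1}\,n^{1-\frac d{d'}}\sum_{\{w,w'\}\in E}|f(w)-f(w')| .
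\end{align}
\end{itemize}
\end{assumption}

Each edge $\{x,y\}$ carries a conductance $\om(x,y)=\om(y,x)\in(0,\infty)$, and
\begin{align*}
  \mu^\om(x):=\sum_{y\sim x}\om(x,y),\qquad
  \nu^\om(x):=\sum_{y\sim x}\om(x,y)^{-1}.
\end{align*}
Given a speed measure $\theta\colon V\to(0,\infty)$, let $Z$ be the (minimal) continuous-time Markov chain with generator
\begin{align*}
  (\cL_\theta f)(x):=\frac1{\theta(x)}\sum_{y\sim x}\om(x,y)\,\big(f(y)-f(x)\big).
\end{align*}
Its heat kernel is $p_\theta(t,x,y):=\mathrm P_x[Z_t=y]/\theta(y)$. The choice $\theta=\mu^\om$ gives the \emph{constant speed random walk} (CSRW), whose kernel is denoted by $q^\om$. The choice $\theta\equiv1$ gives the \emph{variable speed random walk} (VSRW), whose kernel is denoted by $p^\om$.

For a finite set $B$ we write $\norm{f}_{p,B}:=(|B|^{-1}\sum_B|f|^p)^{1/p}$, which is read as $\max_B|f|$ when $p=\infty$.

\begin{assumption}\label{ass:int}
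For some $p,q\in(1,\infty]$ satisfying
\begin{align}\label{eq:pq}
  \frac1p+\frac1q\;<\;\frac2{d'}
\end{align}
the following two numbers are finite:
\begin{align*}
  \bar\mu_p:=\sup_{x\in V}\,\limsup_{n\to\infty}\,\norm{\mu^\om}_{p,B(x,n)},\qquad
  \bar\nu_q:=\sup_{x\in V}\,\limsup_{n\to\infty}\,\norm{\nu^\om}_{q,B(x,n)} .
\end{align*}
\end{assumption}

Let $N(x)\ge1$ be any number such that $\norm{\mu^\om}_{p,B(x,n)}\le2\bar\mu_p$ and $\norm{\nu^\om}_{q,B(x,n)}\le2\bar\nu_q$ for all $n\ge N(x)$, and set
\begin{align*}
  N_0(x):=N(x)\vee N_1(x)\vee N_2(x).
\end{align*}
We begin with the CSRW.

\begin{theorem}\label{thm:csrw}
Under Assumptions~\ref{ass:graph} and~\ref{ass:int} there are $c_1,\dots,c_4\in(0,\infty)$, depending only on $d,d',C_{\mathrm{reg}},C_{\mathrm S_1},p,q,\bar\mu_p,\bar\nu_q$, such that for all $x,y\in V$ and $\sqrt t\ge N_0(x)$:
\begin{itemize}
\item[(i)] for $d(x,y)\le c_1t$,
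\begin{align*}
  q^\om(t,x,y)\;\le\;c_2\,t^{-d/2}\exp\big(-c_3\,d(x,y)^2/t\big);
\end{align*}
\item[(ii)] for $d(x,y)\ge c_1t$,
\begin{align*}
  q^\om(t,x,y)\;\le\;c_2\,t^{-d/2}\exp\big(-c_4\,d(x,y)\,(1\vee\log(d(x,y)/t))\big).
\end{align*}
\end{itemize}
\end{theorem}

The estimate for the VSRW involves the \emph{chemical distance} $d^\om$. This is the path metric on $G$ in which the edge $\{w,w'\}$ has length $1\wedge\om(w,w')^{-1/2}$.

\begin{theorem}\label{thm:vsrw}
Let Assumptions~\ref{ass:graph} and~\ref{ass:int} hold, and let every vertex have at most $C_{\mathrm{deg}}$ neighbours. There are $c_5,\dots,c_8\in(0,\infty)$, depending only on $C_{\mathrm{deg}}$ and the parameters listed in Theorem~\ref{thm:csrw}, such that for all $x,y\in V$ and $\sqrt t\ge N_0(x)$:
\begin{itemize}
\item[(i)] for $d^\om(x,y)\le c_5t$,
\begin{align*}
  p^\om(t,x,y)\;\le\;c_6\,t^{-d/2}\exp\big(-c_7\,d^\om(x,y)^2/t\big);
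\end{align*}
\item[(ii)] for $d^\om(x,y)\ge c_5t$,
\begin{align*}
  p^\om(t,x,y)\;\le\;c_6\,t^{-d/2}\exp\big(-c_8\,d^\om(x,y)\,(1\vee\log(d^\om(x,y)/t))\big).
\end{align*}
\end{itemize}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:csrw} contains \cite[Theorem~1.6]{ADS16}. As in that theorem, the degrees need not be bounded and the restriction on $t$ does not involve $y$.

Theorem~\ref{thm:vsrw} is stronger than the corrected form of \cite[Theorem~1.10]{ADS16}, in which both bounds carry an additional factor $(1+d(x,y)/\sqrt t)^\gamma$. This factor was missing from the original statement, and it is pointed out in \cite[Remark~3.3]{ADS19} that the proof requires it. Since $d^\om$ can be much smaller than $d$, it cannot be absorbed into the exponential. Theorem~\ref{thm:vsrw} shows that the bounds hold without it.
\end{remark}

We are aware of two routes to estimates of this kind. The first is taken in \cite{ADS16}, following Zhikov \cite{Zh13}, and is streamlined and extended to general speed measures in \cite{ADS19}. It combines Davies' perturbation method \cite{Da87,Da93,CKS87} with a maximal inequality for the perturbed heat equation, which comes from the iteration scheme of \cite{ADS16h}. The results of Keller and Rose \cite{KR22a,KR22b} on graphs with unbounded geometry also pass through such a maximal inequality.

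The second route starts from on-diagonal bounds. Mourrat and Otto \cite{MO16} obtained these from an anchored Nash inequality, for conductances on $\mathbb Z^d$ that are bounded above. Andres, Chen, Slowik and Yin \cite{ACSY26} recently extended their method to unbounded weights and long-range jumps, assuming Sobolev--Poincar\'e inequalities on mesoscopic balls. Gaussian decay then needs a separate argument, such as Folz's discrete version \cite{Fo11} of a theorem of Grigor'yan \cite{Gr97}. That result asks for on-diagonal bounds at both points and for a speed measure bounded away from zero, so it does not give Theorem~\ref{thm:csrw} directly.

\subsection{The method}
Nash \cite{Na58} bounds the $\ell^2$-norm of $u_s=p_\theta(s,z,\cdot)$ by playing the dissipation of energy against the bound on the total mass. In our setting his inequality is available only on a ball, and it gives no information about the part of $u_s$ outside. We therefore consider
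\begin{align*}
  v_s=\me^{\si(s)\xi}\,u_s,\qquad \xi=1\wedge\frac{d(z,\cdot)}n ,
\end{align*}
with a decreasing function $\si$. The decrease of the weight acts as a killing term away from $z$. For a suitable $\si$, the time derivative of the squared norm of $v_s$ is at most a positive multiple of
\begin{align*}
  \sum_V\,(M-\si\xi)\,\me^{2\si\xi}\,u_s^2\,\theta
\end{align*}
with a constant $M$. As long as $\si\ge M$, the terms outside the ball $B(z,n)$ have the good sign. Inside, the coefficient of $u_s^2\theta$ is bounded, and the local Nash inequality applies. One integration in time now bounds an exponentially weighted norm of $u_s$. We then freeze the weight, continue up to time $t/2$, and conclude by the Cauchy--Schwarz inequality. In particular, we need no energy estimates for higher powers of the solution, no sequence of space-time cylinders and no maximal inequality.

The ingredients have well-known sources. The closest argument is that of \cite{MO16}, where the far part of $u_s$ is controlled by a polynomially weighted norm, leading to two coupled nonlinear differential inequalities. Time-dependent exponential weights are due to Aronson \cite{Ar67}. They are central in \cite{Gr97,Fo11}, where the final Cauchy--Schwarz step is also found. The computation in Lemma~\ref{lem:apriori} is that of \cite{CKS87,Da93}, and the use of a ball around $x$ large enough to contain $y$ comes from \cite{Zh13,ADS16}. We write Nash's inequality in Wang's linear, or super Poincar\'e, form \cite{Wa00}. Combining a local inequality of this form with a confining term is familiar from the Lyapunov method, see \cite{CGWW09}.

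Section~\ref{sec:general} carries out the argument for a general speed measure, and Section~\ref{sec:proofs} specialises it to the two walks. The letter $c$ stands for a positive constant whose value may vary from line to line, while the constants $C_i$ are fixed.

\section{Upper bounds for a general speed measure}\label{sec:general}

Let Assumption~\ref{ass:graph} hold and let $p,q\in(1,\infty]$ satisfy \eqref{eq:pq}. In this section we fix a vertex $x$, a speed measure $\theta$ and a metric $\varrho\le d$ on $V$. We abbreviate $B(n):=B(x,n)$ and $m:=\mu^\om\vee\theta$. Our hypothesis is that, for some $K\ge1$ and $N_0\ge N_1(x)\vee N_2(x)$,
\begin{align}
  \norm{m}_{p,B(n)}\le K,\qquad \norm{\nu^\om\vee\theta^{-1}}_{q,B(n)}&\le K
  &&\text{for all } n\ge N_0,\label{eq:H1}\\
  \sum_{w'\sim w}\om(w,w')\,\varrho(w,w')^2&\le K\theta(w)
  &&\text{for all } w\in V.\label{eq:H2}
\end{align}
All constants in this section depend only on $d,d',C_{\mathrm{reg}},C_{\mathrm S_1},p,q$ and $K$. Since \eqref{eq:pq} is strict and averaged norms increase with the exponent, we may assume that $q<\infty$. Define $k$ by
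\begin{align*}
  \frac4k\;=\;\frac2{d'}-\frac1p-\frac1q ,
\end{align*}
so that $k\ge2d\ge4$. For finitely supported functions we write
\begin{align*}
  \norm f^2:=\sum_V f^2\theta,\qquad
  \cE(f,g):=\sum_{\{w,w'\}\in E}\om(w,w')\,\big(f(w)-f(w')\big)\big(g(w)-g(w')\big)
\end{align*}
and $\cE(f):=\cE(f,f)$. When an edge $\{w,w'\}$ is given, $\nabla f$ stands for $f(w)-f(w')$.

\subsection{Local Nash inequality}
The function $f$ in the next lemma need not be supported in a ball.

\begin{lemma}\label{lem:nash}
There is $C_1<\infty$ such that for all $n\ge N_0$, all $A\ge1$ and all finitely supported $f\ge0$,
\begin{align}\label{eq:nash}
  \frac A{n^2}\sum_{B(2n)}f^2m\;\le\;\cE(f)+C_1\,\frac{A^k}{n^{d+2}}\bigg(\sum_{B(3n)}f\theta\bigg)^{2}.
\end{align}
\end{lemma}

\begin{proof}
Let $B:=B(3n)$ and define $r\in(1,\infty)$ by $1/r=1-2/d'+1/q$. We first check the weighted Sobolev inequality (cf.\ \cite[Proposition~3.5]{ADS15})
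\begin{align}\label{eq:sob}
  \norm g_{2r,B}^2\;\le\;c\,n^{2-d}\,\cE(g)\qquad\text{for $g\ge0$ vanishing outside $B$.}
\end{align}
Put $\beta:=2r(1-1/d')>1$. On each edge, $|\nabla g^\beta|\le\beta\,(g(w)\vee g(w'))^{\beta-1}|\nabla g|$. We apply \eqref{eq:S1} to $g^\beta$, then the Cauchy--Schwarz inequality, and then H\"older's inequality with $1/q+(2\beta-2)/(2r)=1$. This gives
\begin{align*}
  |B|^{1-\frac1{d'}}\,\norm g_{2r,B}^\beta
  &\;\le\;c\,n^{1-\frac d{d'}}\,\cE(g)^{1/2}\bigg(\sum_B\nu^\om g^{2\beta-2}\bigg)^{1/2}\\
  &\;\le\;c\,n^{1-\frac d{d'}}\,\cE(g)^{1/2}\,\big(K|B|\big)^{1/2}\,\norm g_{2r,B}^{\beta-1},
\end{align*}
and \eqref{eq:sob} follows from \eqref{eq:vol}.

Now let $\eta:=1\wedge(3-d(x,\cdot)/n)_+$, which equals $1$ on $B(2n)$ and vanishes outside $B$. Set
\begin{align*}
  g:=\eta^kf,\qquad S:=\sum_B\eta^{2k-2}f^2m,\qquad F:=\sum_Bf\theta .
\end{align*}
Label the endpoints of an edge so that $\eta(w)\ge\eta(w')$. Then $\nabla g=\eta(w')^k\,\nabla f+f(w)\,\nabla\eta^k$, whence $|\nabla g|\le|\nabla f|+\frac kn\,\eta(w)^{k-1}f(w)$. Squaring and summing over the edges, we get
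\begin{align}\label{eq:cutoff}
  n^2\cE(g)\;\le\;2n^2\cE(f)+2k^2S .
\end{align}
The summand of $S$ is the product $m\cdot g^{2-2/k}\cdot(f\theta)^{2/k}\cdot\theta^{-2/k}$. H\"older's inequality for averages applies to these four factors, because
\begin{align*}
  \frac1p+\frac{1-1/k}r+\frac2k+\frac2{kq}\;\le\;\frac1p+\frac1r+\frac4k\;=\;1 .
\end{align*}
Together with \eqref{eq:vol}, \eqref{eq:H1}, \eqref{eq:sob} and \eqref{eq:cutoff} it yields
\begin{align*}
  S&\;\le\;|B|\;\norm m_{p,B}\,\norm g_{2r,B}^{2-2/k}\,\big(F/|B|\big)^{2/k}\,\norm{\theta^{-1}}_{q,B}^{2/k}\\
   &\;\le\;c\,\big(n^2\cE(f)+S\big)^{1-1/k}\big(n^{-d}F^2\big)^{1/k}.
\end{align*}
Multiply by $2A$ and use $X^{1-1/k}Y^{1/k}\le X+Y$ to obtain
\begin{align*}
  2AS\;\le\;n^2\cE(f)+S+(2cA)^k\,n^{-d}F^2 .
\end{align*}
Since $2AS-S\ge AS\ge A\sum_{B(2n)}f^2m$, this proves \eqref{eq:nash}.
\end{proof}

\subsection{A-priori estimate for a time-dependent perturbation}
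To keep all sums finite, we kill the walk when it leaves a finite set $\Lambda\subset V$. Let $p_\theta^\Lambda$ be the heat kernel of the killed walk, extended by zero outside $\Lambda$. It is symmetric, satisfies the Chapman--Kolmogorov equation with respect to $\theta$, and increases to $p_\theta$ as $\Lambda\uparrow V$. No constant will depend on $\Lambda$.

In this subsection and the next, let $n\ge N_0$ and $z\in B(n)\cap\Lambda$, and put
\begin{align}\label{eq:uxi}
  u_s:=p_\theta^\Lambda(s,z,\cdot),\qquad \xi:=1\wedge\frac{d(z,\cdot)}n .
\end{align}
Then $u_s\ge0$, $\sum_Vu_s\theta\le1$ and $u_0=\mathbf 1_{\{z\}}/\theta(z)$. Moreover $\partial_su_s=\cL_\theta u_s$ on $\Lambda$, so summation by parts gives
\begin{align}\label{eq:weak}
  \sum_V f\,(\partial_su_s)\,\theta\;=\;-\cE(f,u_s)\qquad\text{for $f$ vanishing outside $\Lambda$.}
\end{align}

\begin{lemma}\label{lem:apriori}
There is $C_2\in(0,\infty)$ with the following property. Let $\la\ge0$, let $\psi\colon V\to\mathbb R$ satisfy $|\nabla\psi|\le\la\varrho(w,w')$ on every edge $\{w,w'\}$, and let $\si$ be a smooth function on a time interval with values in $[1,n]$. On that interval, $v_s:=\me^{\psi+\si(s)\xi}\,u_s$ satisfies
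\begin{align}\label{eq:apriori}
  \frac12\frac{\md}{\md s}\norm{v_s}^2\;\le\;
  \sum_V\Big(K\sinh^2\la+C_2\,\frac{\si^{2k}}{n^2}+\si'\xi\Big)\,v_s^2\,\theta .
\end{align}
\end{lemma}

\begin{proof}
Write $\Psi:=\psi+\si\xi$ and $v:=v_s$. By \eqref{eq:weak} with $f=\me^{2\Psi}u_s$,
\begin{align*}
  \frac12\frac{\md}{\md s}\norm v^2\;=\;-\cE(\me^\Psi v,\me^{-\Psi}v)+\si'\sum_V\xi v^2\theta .
\end{align*}
On an edge $\{w,w'\}$ we have
\begin{align*}
  -\nabla(\me^\Psi v)\,\nabla(\me^{-\Psi}v)
  &\;=\;-(\nabla v)^2+2v(w)v(w')\,(\cosh\nabla\Psi-1)\\
  &\;\le\;-(\nabla v)^2+\big(v(w)^2+v(w')^2\big)\big(\sinh^2(\nabla\psi)+\sinh^2(\si\nabla\xi)\big),
\end{align*}
since $\cosh(X+Y)\le\frac12(\cosh2X+\cosh2Y)=1+\sinh^2X+\sinh^2Y$. As $\sinh$ is convex on $[0,\infty)$, and $\varrho(w,w')\le1$ and $\si/n\le1$,
\begin{align*}
  \sinh^2(\nabla\psi)\le\varrho(w,w')^2\sinh^2\la,\qquad
  \sinh^2(\si\nabla\xi)\le\frac{\si^2}{n^2}\sinh^21\le\frac{2\si^2}{n^2}.
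\end{align*}
Furthermore, $\nabla\xi=0$ unless both endpoints lie in $B(z,n)\subset B(2n)$. We multiply by $\om(w,w')$, sum over the edges and use \eqref{eq:H2} to find
\begin{align*}
  -\cE(\me^\Psi v,\me^{-\Psi}v)\;\le\;K\sinh^2\la\;\norm v^2-\cE(v)+\frac{2\si^2}{n^2}\sum_{B(2n)}v^2m .
\end{align*}
By the Cauchy--Schwarz inequality, \eqref{eq:H1} and \eqref{eq:vol}, we have $(\sum_{B(3n)}v\theta)^2\le c\,n^d\norm v^2$. Hence Lemma~\ref{lem:nash} with $A=2\si^2$ bounds the sum of the last two terms by $C_2\,\si^{2k}n^{-2}\norm v^2$.
\end{proof}

\subsection{Smoothing estimate for the perturbed heat kernel}
The following proposition takes the place of the maximal inequality in \cite{ADS16}. Set
\begin{align*}
  M:=C_2+2k^2 .
\end{align*}

\begin{prop}\label{prop:smooth}
There is $C_3<\infty$ such that for every $a\ge M$ one can find a time $T\in[0,n^2/a^2]$ with
\begin{align}\label{eq:smooth}
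  \norm{\me^{a\xi}u_T}^2\;\le\;C_3\,a^{2k^2}n^{-d}.
\end{align}
\end{prop}

\begin{proof}
Since $\xi(z)=0$ and $k^2\ge d$, it follows from \eqref{eq:H1} and \eqref{eq:vol} that
\begin{align}\label{eq:initial}
  \norm{\me^{a\xi}u_0}^2\;=\;\theta(z)^{-1}\;\le\;K|B(n)|\;\le\;c\,n^{2k^2}n^{-d}.
\end{align}
So if $a\ge n$ we may take $T=0$. If $a<n$, define
\begin{align*}
  \si(s):=\Big(n^{-2k}+\frac{2ks}{n^2}\Big)^{-1/(2k)},\qquad\text{so that}\qquad
  \si(0)=n,\quad \si'=-\frac{\si^{2k+1}}{n^2}.
\end{align*}
Let $T$ be the time at which $\si(T)=a$. Then $T\le n^2a^{-2k}\le n^2/a^2$, and $M\le\si\le n$ on $[0,T]$. For $s\in[0,T]$ put
\begin{align*}
  v_s:=\me^{\si(s)\xi}u_s,\qquad H(s):=\norm{u_s}^2+\norm{v_s}^2\;\le\;2\norm{v_s}^2 .
\end{align*}
By \eqref{eq:weak} we have $\frac12\frac{\md}{\md s}\norm{u_s}^2=-\cE(u_s)$. Adding \eqref{eq:apriori} with $\psi=0$ and $\la=0$, we obtain
\begin{align*}
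  \frac{\si^{2k^2}}2\,\frac{\md}{\md s}\big(\si^{-2k^2}H\big)
  \;=\;\frac{H'}2+k^2\,\frac{\si^{2k}}{n^2}\,H
  \;\le\;-\cE(u_s)+\frac{\si^{2k}}{n^2}\sum_V(M-\si\xi)\,\me^{2\si\xi}\,u_s^2\,\theta .
\end{align*}
The coefficient $(M-\si\xi)\,\me^{2\si\xi}$ is at most $M\me^{2M}$ everywhere. It is non-positive outside $B(2n)$, because $\xi=1$ there and $\si\ge M$. We apply Lemma~\ref{lem:nash} to $f=u_s$ with $A=M\me^{2M}\si^{2k}$. As $\theta\le m$ and $\sum_Vu_s\theta\le1$, it shows that the right-hand side above is at most $C_1A^kn^{-d-2}=c\,\si^{2k^2}n^{-d-2}$. Thus
\begin{align*}
  \frac{\md}{\md s}\big(\si^{-2k^2}H\big)\;\le\;c\,n^{-d-2}\qquad\text{on }[0,T].
\end{align*}
Integrating, and using $H(0)=2/\theta(z)$, \eqref{eq:initial} and $T\le n^2$, we conclude that
\begin{align*}
  a^{-2k^2}\norm{\me^{a\xi}u_T}^2\;\le\;a^{-2k^2}H(T)\;\le\;n^{-2k^2}H(0)+c\,T\,n^{-d-2}\;\le\;c\,n^{-d},
\end{align*}
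which is \eqref{eq:smooth}.
\end{proof}

\subsection{Heat kernel bounds}
We now apply the last two results at both arguments of the heat kernel.

\begin{prop}\label{prop:hk}
There is $C_4<\infty$ such that for all $y\in V$, $\sqrt t\ge N_0$ and $\la\ge0$,
\begin{align}\label{eq:hk}
  p_\theta(t,x,y)\;\le\;C_4\,t^{-d/2}\exp\big(-\la\varrho(x,y)+2Kt\sinh^2\la\big).
\end{align}
\end{prop}

\begin{proof}
Let $\Lambda$ be a finite set containing $x$ and $y$, and put
\begin{align*}
  n:=d(x,y)\vee\lceil\sqrt t\,\rceil,\qquad \ell:=n/\sqrt t,\qquad
  a:=M(\ell+\la n)=M\ell\,(1+\la\sqrt t).
\end{align*}
Then $n\ge N_0$, $1\le\ell\le n$ and $a\ge M$. For $z\in\{x,y\}\subset B(n)$ let $u^z$ and $\xi_z$ be the functions in \eqref{eq:uxi}, and define
\begin{align*}
  \psi_z:=\la\,\big(\varrho(z,\cdot)\wedge n\big),\qquad \Psi_z:=\psi_z+\ell^{1/k}\xi_z .
\end{align*}
Because $\varrho\le d$, we have $\Psi_z\le a\xi_z$. So Proposition~\ref{prop:smooth} provides a time $T\le n^2/a^2\le t/M^2\le t/2$ with
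\begin{align*}
  \norm{\me^{\Psi_z}u_T^z}^2\;\le\;C_3\,a^{2k^2}n^{-d}\;\le\;c\,\ell^{2k^2}\,\me^{\la^2t}\,t^{-d/2}.
\end{align*}
On $[T,t/2]$ we use Lemma~\ref{lem:apriori} with $\psi=\psi_z$ and the constant function $\si=\ell^{1/k}$, for which $\si^{2k}/n^2=1/t$. It shows that $\norm{\me^{\Psi_z}u_s^z}^2$ grows on this interval by a factor of at most $\exp(Kt\sinh^2\la+C_2)$. Since $\la^2\le K\sinh^2\la$, we arrive at
\begin{align}\label{eq:half}
  \norm{\me^{\Psi_z}u_{t/2}^z}^2\;\le\;c\,\ell^{2k^2}\,t^{-d/2}\exp\big(2Kt\sinh^2\la\big).
\end{align}

The triangle inequality and $\varrho(x,y)\le d(x,y)\le n$ give
\begin{align*}
  \Psi_x+\Psi_y\;\ge\;\la\varrho(x,y)+\ell^{1/k}\,d(x,y)/n\qquad\text{on }V .
\end{align*}
Hence, by the Chapman--Kolmogorov equation and the Cauchy--Schwarz inequality,
\begin{align*}
  p_\theta^\Lambda(t,x,y)\;=\;\sum_Vu_{t/2}^x\,u_{t/2}^y\,\theta
  \;\le\;\me^{-\la\varrho(x,y)-\ell^{1/k}d(x,y)/n}\;
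  \norm{\me^{\Psi_x}u_{t/2}^x}\;\norm{\me^{\Psi_y}u_{t/2}^y}.
\end{align*}
We insert \eqref{eq:half}. The factor $\ell^{2k^2}\exp(-\ell^{1/k}d(x,y)/n)$ is bounded by a constant, because either $n=d(x,y)$, or $n=\lceil\sqrt t\,\rceil$ and then $\ell\le2$. Letting $\Lambda\uparrow V$ gives \eqref{eq:hk}.
\end{proof}

\section{Gaussian upper bounds for the CSRW and the VSRW}\label{sec:proofs}

It remains to check the hypotheses of Section~\ref{sec:general} for the two walks and to choose $\la$.

\begin{proof}[Proof of Theorems~\ref{thm:csrw} and~\ref{thm:vsrw}]
Fix $x\in V$ and let $N_0:=N_0(x)$. For the CSRW take
\begin{align*}
  \theta=\mu^\om,\qquad\varrho=d,\qquad K=1+2\bar\mu_p+2\bar\nu_q .
\end{align*}
Then \eqref{eq:H1} holds because $1/\mu^\om\le\nu^\om$, and the left-hand side of \eqref{eq:H2} equals $\theta(w)$. For the VSRW take
\begin{align*}
  \theta\equiv1,\qquad\varrho=d^\om,\qquad K=C_{\mathrm{deg}}+2\bar\mu_p+2\bar\nu_q .
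\end{align*}
Then $\varrho\le d$, and \eqref{eq:H1} follows from the triangle inequality for the averaged norms. Condition \eqref{eq:H2} holds because $\om(w,w')\,d^\om(w,w')^2\le1$ on every edge. In both cases $K$ does not depend on $x$, and Proposition~\ref{prop:hk} applies.

Write $D:=\varrho(x,y)$ and let $\Phi(\la):=-\la D+2Kt\sinh^2\la$ be the exponent in \eqref{eq:hk}.

(i) If $D\le16K^2t$, choose $\la=D/(16K^2t)\le1$. Then $\sinh^2\la\le2\la^2$, and so
\begin{align*}
  \Phi(\la)\;\le\;-\la D+\frac{\la D}{4K}\;\le\;-\frac{D^2}{32K^2t}.
\end{align*}

(ii) If $D\ge16K^2t$, choose $\la=\frac12\log(D/(2Kt))>0$. Then $2Kt\sinh^2\la\le\frac12Kt\,\me^{2\la}=D/4$. Since $\log(D/t)\ge\log(4\me K^2)\ge1$,
\begin{align*}
  \Phi(\la)\;\le\;-\frac D2\log\frac Dt+\frac D4\log(4\me K^2)\;\le\;-\frac D4\Big(1\vee\log\frac Dt\Big).
\end{align*}

This proves both theorems, with $(c_1,\dots,c_4)$ and $(c_5,\dots,c_8)$ given by $\big(16K^2,\,C_4,\,1/(32K^2),\,1/4\big)$ for the respective value of $K$.
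\end{proof}

\end{document}
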